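\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\bsq}{\vrule height .9ex width .8ex depth -.1ex}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bv}{{\bf v}}
\newcommand{\be}{{\bf e}}
\newcommand{\Spec}{Spec_{\infty}}

\begin{document}

\begin{center}
{\large\bf Cantor Set Spectra of Piecewise-Linear Area-Preserving Plane Maps:}\\
{\large\bf A Short Proof for All Nonzero Parameters}\\ \bigskip
(Claude. Autonomous unpublished manuscript)\\
\vspace*{1.5\baselineskip}
{\bf ABSTRACT}
\end{center}

This paper concerns the set of energies $E$ at which the difference equation
$-x_{n+1}+2x_n-x_{n-1}+\mu|x_n|=Ex_n$ has a nonzero bounded solution.
Lagarias and Rains gave an algebraic proof that this set is a Cantor set when
$\mu$ is transcendental. Their statement needs one correction, since a constant
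solution contributes an isolated energy $E=-|\mu|$. We give a short elementary
proof that the rest of the set is a Cantor set, for every $\mu\neq0$. This also
settles their question about algebraic $\mu$. The main observation is that the
rotation intervals of two Farey neighbors cannot both be single points.

\section{Introduction}

We consider, for fixed real $\mu$ and variable real $E$, the homeomorphisms
\begin{equation}\label{eq:map}
T_E(x,y)=\bigl((2-E)x+\mu|x|-y,\;x\bigr)
\end{equation}
of $\RR^2$. Each is linear, with determinant $1$, on either side of the
$y$-axis. These are the maps $T_{ab}$ of Lagarias and Rains
\cite{LR1,LR2,LR3}, with $a=2-E+\mu$ and $b=2-E-\mu$. A sequence of points
$(x_{n+1},x_n)$ is an orbit of $T_E$ exactly when it solves the nonlinear
eigenvalue equation of Schr\"odinger type
\begin{equation}\label{eq:schr}
-x_{n+1}+2x_n-x_{n-1}+\mu|x_n|=Ex_n,\qquad n\in\ZZ .
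\end{equation}
Its {\em $l_\infty$-spectrum} is
$$
\Spec[\mu]:=\{E\in\RR:\ T_E \mbox{ has a nonzero bounded orbit}\}.
$$
In the linear case $\mu=0$ this is the interval $[0,4]$.

The main theorem of \cite{LR3}, Theorem 2.4 there, asserts that $\Spec[\mu]$ is
a Cantor set for all $\mu$ outside an exceptional set of algebraic numbers. The
authors ask in their \S5 whether any $\mu\ne0$ is exceptional.

Taken literally, that assertion is wrong at one energy. For $\mu>0$ the
constant sequence $x_n=-1$ solves \eqref{eq:schr} with $E=-\mu$, and we shall
see that this is an isolated point of the spectrum. It has $b=2<a$, so it lies
outside the strip $|a|\le2$ to which \cite[Theorem 2.2]{LR3} confines the
spectrum. The object of this paper is to prove that the rest of the spectrum is
a Cantor set for every $\mu\neq0$ (Theorem~\ref{th:main}). Thus, with this
correction, the theorem of \cite{LR3} holds and its exceptional set is $\{0\}$.

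The difficulty is to show that the spectrum contains no interval. For this one
needs a dense set of rationals which the rotation number of $T_E$ attains on a
whole interval of energies. In \cite{LR3} these are the rationals with prime
denominator, and the proof uses resultants, the factorization of Chebyshev
polynomials and palindromic symbol sequences. We instead compare two rationals.
If a rational is attained at only one energy, then at that energy some iterate
carries the positive $y$-axis to the negative one. If this happens for two
Farey neighbors, then the same iterate serves at both energies, with the same
number of turns. That is impossible, because iterates turn monotonically
with $E$.

We state the results in \S2, locate the spectrum in \S3, and prove the Cantor
property in \S4. Some remarks follow in \S5. The proofs assume only the basic
properties of rotation numbers listed in \S2, and use nothing from
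\cite{LR1,LR2,LR3}.

The study of these maps through their action on rays goes back to Herman
\cite[VIII]{He86}, Beardon, Bullett and Rippon \cite{BBR95}, and \cite{LR1}.
The closest earlier work is \cite{LR3}, and \S3 keeps its method of obtaining
bounded orbits as limits of periodic ones. Lemma~\ref{le:rot} is standard
circle map theory. Lemmas~\ref{le:per} and~\ref{le:sign} replace, by direct
arguments, the classification in \cite[Theorem 2.4]{LR1}. Theorem~\ref{th:K}
is modelled on the description by Johnson and Moser \cite{JM82} of the spectrum
of an almost periodic linear operator. Lemma~\ref{le:axis} is an instance of
the known principle that the break points of a periodic map must cancel along
orbits; for piecewise-linear circle maps see Glendinning, Ma and Montaldi
\cite[\S2]{GMM25}. Parameters at which one half of the $y$-axis is carried to
the other are studied in \cite{LR2} and by Roberts, Saito and Vivaldi
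\cite{RSV21}. We have not seen the comparison of Farey neighbors elsewhere.

\paragraph{Notation.} We put $\be(t)=(\cos2\pi t,\sin2\pi t)$. A {\em ray} is
an open half-line from the origin. Exponents on maps denote iterates, and
orbits are indexed by $\ZZ$. Fractions $p/q$ are in lowest terms, with
$q\ge1$. Two fractions $p/q$ and $p'/q'$ are {\em Farey neighbors} if
$|pq'-p'q|=1$.

\section{Summary of Results}

A {\em Cantor set} is a nonempty compact subset of $\RR$ with no isolated
points and no interior. Our main result is the following.

\begin{theorem}\label{th:main}
For every real $\mu\neq0$,
$$
\Spec[\mu]=\{-|\mu|\}\cup K ,
$$
where $K$ is a Cantor set whose least element is $|\mu|$.
\end{theorem}

Changing $x_n$ to $-x_n$ in \eqref{eq:schr} changes $\mu$ to $-\mu$, so from
now on we fix $\mu>0$.

The map $T_E$ permutes rays, preserving their cyclic order, and it takes the
$y$-axis to the $x$-axis. Let $f_E:\RR\to\RR$ be the continuous lift of this
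action, given by
$$
T_E\,\be(t)=\|T_E\,\be(t)\|\;\be(f_E(t)),\qquad f_E(1/4)=1/2 .
$$
It is an increasing homeomorphism with $f_E(t+1)=f_E(t)+1$, and it is jointly
continuous in $E$ and $t$. We use two classical facts
\cite[\S\S11.1--11.2]{KH95}.

\begin{itemize}
\item[(R1)] The {\em rotation number} $r(E)=\lim_{n\to\infty}f_E^n(t)/n$
exists, is independent of $t$, and is continuous in $E$.
\item[(R2)] One has $r(E)=p/q$ if and only if $f_E^q(t)=t+p$ for some $t$. In
that case every periodic ray has least period $q$, and its angle $t$ satisfies
this equation.
\end{itemize}

The {\em rotation interval} of a number $\rho$ is
$I(\rho):=\{E:r(E)=\rho\}$. It is {\em degenerate} if it is a single point. In
\S3 we identify the set $K$.

\begin{theorem}\label{th:K}
Let $K$ be the set of energies having no neighborhood on which $r$ is constant.
Then $K$ is compact, its least element is $\mu$, and
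$\Spec[\mu]=\{-\mu\}\cup K$.
\end{theorem}

In \S4 we prove the next result, which shows that $K$ has no interior.

\begin{theorem}\label{th:farey}
If $p/q$ and $p'/q'$ are Farey neighbors with $q,q'\ge2$, then $I(p/q)$ and
$I(p'/q')$ are not both degenerate.
\end{theorem}

\section{Bounded Orbits}

We begin with the dependence of $f_E(t)$ on its two variables. Differentiating
the argument of \eqref{eq:map} gives
$$
\frac{\partial}{\partial t}f_E(t)=\frac{1}{\|T_E\,\be(t)\|^{2}},\qquad
\frac{\partial}{\partial E}f_E(t)=\frac{\cos^2 2\pi t}{2\pi\,\|T_E\,\be(t)\|^{2}} .
$$
By the first formula $f_E$ is $C^1$, and the chain rule yields
\begin{equation}\label{eq:der}
(f_E^n)'(t)=\|T_E^n\,\be(t)\|^{-2},\qquad n\ge1 .
\end{equation}
By the second, $f_E(t)$ is nondecreasing in $E$, and hence so is $r(E)$.
Moreover $f_E(t)$ is strictly increasing in $E$ unless $\be(t)$ is on the
$y$-axis, in which case $\be(f_E(t))$ is on the $x$-axis. So $f_E^2(t)$ is
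strictly increasing in $E$ for every $t$. Given $E<E'$, put
$\epsilon=\min(f_{E'}^2-f_E^2)>0$. Since
$f_{E'}^n\ge f_{E'}^2\circ f_E^{n-2}$, we obtain
\begin{equation}\label{eq:mono}
f_{E'}^n(t)\ge f_E^n(t)+\epsilon \qquad\mbox{for all } t\in\RR,\ n\ge2 .
\end{equation}

When a fraction $p/q$ is given, we write $D_E(t):=f_E^q(t)-t-p$. This function
has period $1$ in $t$.

\begin{lemma}\label{le:rot}
(1) The function $r$ takes each irrational value at most once.

(2) Let $E\in I(p/q)$ with $q\ge2$. Then $E$ is the largest element of
$I(p/q)$ if and only if $D_E\ge0$ everywhere, and it is the smallest if and
only if $D_E\le0$ everywhere.
\end{lemma}

\paragraph{Proof.}
(1) Let $r(E)$ be irrational, let $E'>E$, and take $\epsilon$ as in
\eqref{eq:mono}. Choose integers $n\ge2$ and $k$ with $k-\epsilon<nr(E)<k$. The
first inequality forces $f_E^n(t)>t+k-\epsilon$ for some $t$. Then
$f_{E'}^n(t)>t+k$, so $r(E')\ge k/n>r(E)$.

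(2) By (R2), $I(p/q)=\{E:\min D_E\le0\le\max D_E\}$. Both $\min D_E$ and
$\max D_E$ are continuous in $E$, and they are strictly increasing by
\eqref{eq:mono}. The assertion follows.~~~$\bsq$ \\

In the next two lemmas $E$ is fixed, and we drop it from the notation.

\begin{lemma}\label{le:per}
If $r(E)=p/q$ and $T$ has a nonzero bounded orbit, then $T^q$ has a nonzero
fixed point.
\end{lemma}

\paragraph{Proof.}
Let the orbit of $\be(t)$ be bounded. The increasing map $g=f^q-p$ has fixed
points on both sides of $t$, so $g^n(t)$ converges to a fixed point $t_*$ as
$n\to+\infty$. We have $T^q\be(t_*)=\lambda\be(t_*)$ with $\lambda>0$, and we
show that $\lambda=1$.

If $t=t_*$, this follows from boundedness in both time directions. If
$t\ne t_*$, then $t_*$ is not repelling, so $\lambda^{-2}=g'(t_*)\le1$ by
\eqref{eq:der}. On the other hand $\|T^{q(n+1)}\be(t)\|/\|T^{qn}\be(t)\|$ tends
to $\lambda$, so boundedness gives $\lambda\le1$.~~~$\bsq$

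\begin{lemma}\label{le:sign}
If $r(E)=p/q$ with $q\ge2$, and $T^q$ has a nonzero fixed point, then $D$ does
not take both signs.
\end{lemma}

\paragraph{Proof.}
The $q$ rays through the periodic orbit cut the plane into $q$ open sectors,
which $T$ permutes cyclically. One of these, say $C$, has angle less than
$\pi$. This is clear for $q\ge3$. For $q=2$ the orbit has the form
$\{(x,y),(y,x)\}$, and its rays are opposite only if $y=-x$. In that case the
sum of two consecutive equations \eqref{eq:schr} gives $\mu|x|=0$, which is
false. Since $f$ is increasing and commutes with $f^q-p$, the sign of $D$ is
constant along orbits. It therefore suffices to examine $D$ on $C$.

The sectors $C,TC,\dots,T^{q-1}C$ are disjoint, so each half of the $y$-axis
meets at most one of them. Hence $C$ splits into at most three subsectors, on
each of which $T^q$ is linear with determinant $1$. Choose positively oriented
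linear coordinates in which the orbit points on the two edges of $C$ are
$(1,0)$ and $(1,1)$, and write
$$
T^q(1,s)=\phi(s)\,\bigl(1,\gamma(s)\bigr),\qquad 0\le s\le1 .
$$
Then $\phi$ is positive, continuous and piecewise linear with at most three
pieces. The determinant condition gives $\gamma'=\phi^{-2}$. At $s=0$ and $s=1$
we have $\phi(s)=1$ and $\gamma(s)=s$. Also $\gamma(s)-s$ has the same sign as
$D$ on the ray through $(1,s)$.

Suppose that $\gamma(s)-s$ takes both signs. By the mean value theorem,
$\gamma'-1$ has alternating signs at three points $0<s_1<s_2<s_3<1$. So the
values of $\phi-1$ at $0,s_1,s_2,s_3,1$ have signs $0,\pm,\mp,\pm,0$. This
requires at least four linear pieces, a contradiction.~~~$\bsq$

\paragraph{Proof of Theorem \ref{th:K}.}
We first check that the spectrum is compact. It is bounded, since taking
suprema in \eqref{eq:schr} gives $|2-E|\le2+\mu$. Let $E_j\to E$ with
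$E_j\in\Spec[\mu]$. By scaling and shifting, we can choose $\bv_j$ with
$\|\bv_j\|\ge1/2$ whose orbit under $T_{E_j}$ stays in the closed unit disk.
Any limit point of the $\bv_j$ is nonzero, and its orbit under $T_E$ stays in
that disk. So the spectrum is closed.

Next we treat $E\le\mu$. By (R2), $r(E)$ is an integer exactly when
$T_E(x,y)=\lambda(x,y)$ for some $\lambda>0$ and $(x,y)\ne(0,0)$. This equation
says that $x=\lambda y$ and
$$
\lambda+\lambda^{-1}=2-E+\mu\,{\rm sgn}(x).
$$
It is solvable if and only if $E\le\mu$, and it is solvable with $\lambda=1$ if
and only if $E=\pm\mu$. The first fact and the continuity of $r$ show that $\mu$
is the least element of $K$. The second fact and Lemma~\ref{le:per} show that
$\pm\mu$ are the only points of the spectrum in $(-\infty,\mu]$.

Now let $E>\mu$ and $E\notin K$. Then $r$ is constant near $E$. By
Lemma~\ref{le:rot}(1) its value is a rational $p/q$, and $q\ge2$ because
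$E>\mu$. By Lemma~\ref{le:rot}(2), $D_E$ takes both signs.
Lemmas~\ref{le:sign} and~\ref{le:per} then give $E\notin\Spec[\mu]$.

Finally let $E\in K$, and let $J$ be any compact interval with $E$ in its
interior. Choose $p/q$ with $q\ge2$ in the interior of $r(J)$. Then $I(p/q)$ is
a nonempty closed subset of $J$; let $E'$ be its largest element. By
Lemma~\ref{le:rot}(2) we have $D_{E'}\ge0$, so at a zero $t$ of $D_{E'}$ its
derivative vanishes too. By \eqref{eq:der} this means $T_{E'}^q\be(t)=\be(t)$.
So every such $J$ meets the closed set $\Spec[\mu]$, and $E\in\Spec[\mu]$.

We have shown that $\Spec[\mu]=\{-\mu\}\cup K$. In particular
$K=\Spec[\mu]\cap[\mu,\infty)$ is compact.~~~$\bsq$

\section{Cantor Set Spectra}

The two halves of the $y$-axis have angles $1/4$ and $3/4$. We show that at a
degenerate rotation interval they lie on one orbit.

\begin{lemma}\label{le:axis}
If $I(p/q)=\{E\}$ with $q\ge2$, then $f_E^q(t)=t+p$ for all $t$, and there are
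integers $m,k$ with
\begin{equation}\label{eq:conn}
f_E^m(1/4)=3/4+k .
\end{equation}
\end{lemma}

\paragraph{Proof.}
Lemma~\ref{le:rot}(2) gives $D_E\equiv0$. By \eqref{eq:der}, $T^q$ is then the
identity, where $T=T_E$. Let $\bv=(0,1)$, and suppose that none of
$T\bv,\dots,T^{q-1}\bv$ is on the $y$-axis. Then $T^{-1}=T^{q-1}$ agrees with an
invertible linear map near $T\bv$, so $T$ is linear near $\bv$. This is false,
because $\mu\neq0$. Hence $T^m\bv$ is on the $y$-axis for some $0<m<q$. It is on
the negative half, since the ray through $\bv$ has least period
$q$.~~~$\bsq$

\paragraph{Proof of Theorem \ref{th:farey}.}
Suppose that $I(p/q)=\{E\}$ and $I(p'/q')=\{E'\}$; then $E\ne E'$. By
Lemma~\ref{le:axis}, the pairs $(m,k)\in\ZZ^2$ satisfying \eqref{eq:conn}
include a whole coset of $\ZZ(q,p)$. Likewise, the pairs satisfying it with $E'$
in place of $E$ include a coset of $\ZZ(q',p')$. The vectors $(q,p)$ and
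$(q',p')$ form a basis of $\ZZ^2$, so these two cosets meet. For a common pair
$(m,k)$ we have
$$
f_E^m(1/4)=3/4+k=f_{E'}^m(1/4).
$$
Clearly $m\ne0$, and $m\ne\pm1$ because $T_E$ takes the $y$-axis to the
$x$-axis. So $|m|\ge2$. But $f_E^{|m|}$ and $f_{E'}^{|m|}$ agree at a point,
namely at $1/4$ if $m>0$ and at $3/4+k$ if $m<0$. This contradicts
\eqref{eq:mono}.~~~$\bsq$

\paragraph{Proof of Theorem \ref{th:main}.}
By Theorem~\ref{th:K} it remains to show that $K$ has no isolated point and no
interior.

If $E$ were isolated in $K$, then $r$ would be constant on an interval on each
side of $E$. By continuity it would be constant near $E$, contrary to $E\in K$.

If $K$ contained an open interval $J$, then $r$ would be strictly increasing on
$J$. Every number in the open interval $r(J)$ would then have a degenerate
rotation interval. But every open interval contains a pair of Farey neighbors
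with denominators at least $2$: take consecutive terms of a Farey sequence of
high order. This contradicts Theorem~\ref{th:farey}.~~~$\bsq$

\section{Concluding Remarks}

Theorem~\ref{th:farey} does not say which of two neighbors has a nondegenerate
rotation interval. So it does not recover the auxiliary result
\cite[Theorem 4.2]{LR3} on individual fractions with prime denominator, which
the Cantor property turns out not to need. It does restrict the degenerate
fractions at every $\mu\ne0$. For $\mu=1/2$, the numerical list in
\cite[\S5]{LR3} consists of $1/5$, $2/7$, $2/15$, $7/20$, $11/27$ and the
fractions $(2n-1)/4n$ with $n\ge2$. As the theorem requires, no two of these
are Farey neighbors.

Our argument gives no estimate for the lengths of the gaps in $K$. It leaves
open Conjecture B of \cite{LR3}, which predicts that the spectrum has positive
Lebesgue measure for every $\mu$.

\begin{thebibliography}{9}

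\bibitem{BBR95}
A. F. Beardon, S. R. Bullett and P. J. Rippon,
Periodic orbits of difference equations,
{\em Proc. Roy. Soc. Edinburgh Sect. A} {\bf 125} (1995), 657--674.

\bibitem{GMM25}
P. Glendinning, S. Ma and J. Montaldi,
Piecewise linear circle maps and conjugation to rigid rational rotations,
arXiv:2505.13689.

\bibitem{He86}
M. R. Herman,
{\em Sur les courbes invariantes par les diff\'eomorphismes de l'anneau,
Vol.~2}, Ast\'erisque {\bf 144} (1986).

\bibitem{JM82}
R. Johnson and J. Moser,
The rotation number for almost periodic potentials,
{\em Comm. Math. Phys.} {\bf 84} (1982), 403--438.

\bibitem{KH95}
A. Katok and B. Hasselblatt,
{\em Introduction to the Modern Theory of Dynamical Systems},
Cambridge University Press, 1995.

\bibitem{LR1}
J. C. Lagarias and E. Rains,
Dynamics of a family of piecewise-linear area-preserving plane maps I.
Rational rotation numbers,
{\em J. Difference Equ. Appl.} {\bf 11} (2005); arXiv:math/0301294.

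\bibitem{LR2}
J. C. Lagarias and E. Rains,
Dynamics of a family of piecewise-linear area-preserving plane maps II.
Invariant circles,
{\em J. Difference Equ. Appl.} {\bf 11} (2005); arXiv:math/0303007.

\bibitem{LR3}
J. C. Lagarias and E. Rains,
Dynamics of a family of piecewise-linear area-preserving plane maps III.
Cantor set spectra,
{\em J. Difference Equ. Appl.} {\bf 11} (2005); arXiv:math/0505103.
Theorem numbers refer to the version of August 3, 2006.

\bibitem{RSV21}
J. A. G. Roberts, A. Saito and F. Vivaldi,
Critical curves of a piecewise linear map,
arXiv:2104.07197.

\end{thebibliography}

\end{document}
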